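\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\title[Uniform improved CR Sobolev inequalities]{Improved Sobolev inequalities on the CR sphere, uniformly in the order of the moments}
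\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the improved CR Sobolev inequality of order $2k$ on $S^{2n+1}$ depends on the bidegree $(w,w')$, $w\ge w'$, of the vanishing moments. For every real $0<k<n+1$, the inequality holds with the almost sharp leading constant and a lower-order term of size $(w+w'^2)^k$, uniformly in $w$ and $w'$. This size is optimal. The factor gained in the leading constant is comparable to $(w(w'+1)^{2n})^{k/(n+1)}$, and we compute it exactly for infinite families of bidegrees. For these families and $k=1$, the uniform inequality holds with no loss in the leading constant.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to find how both constants in the improved CR Sobolev inequalities on $S^{2n+1}$ depend on the order of the vanishing moments. Theorem \ref{main} gives one inequality for all bidegrees, and shows that both of its terms are optimal.

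Aubin \cite{Aubin} found that the Sobolev constant of the round sphere improves when the center of mass vanishes, and Hang and Wang \cite{HW} treated moments of any order. Yan proved the CR analogue for the GJMS operators \cite{Yan22}, and then for the fractional intertwining operators \cite{Yan23}. The proofs in \cite{HW,Yan22,Yan23} use concentration compactness with the order of the moments fixed. They give no bound on the lower-order coefficient.

Let $\sigma$ be the invariant probability measure on $S=S^{2n+1}\subset\C^{n+1}$, $n\ge1$. All $L^q$ norms refer to $\sigma$. Fix a real number $0<k<n+1$ and put
\[
Q=2n+2,\qquad p=\frac{2Q}{Q-2k},\qquad \theta=\frac2p,\qquad\text{so that}\quad 1-\theta=\frac k{n+1}.
\]
Let $P_k$ be the intertwining operator of order $2k$, normalized by $P_k1=1$. For integer $k$ it is a constant multiple of the CR GJMS operator. Write $\E(F)=\int\bar FP_kF\,d\sigma$ for $F$ in the Folland--Stein space $S^{k,2}(S)$. In this normalization the sharp inequality of Frank and Lieb \cite{FL} is
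\begin{equation}\label{sob}
\|F\|_p^2\le\E(F).
\end{equation}

Let $V_{w,w'}$ be the span of the monomials $x^\alpha\bar x^\beta$ with $|\alpha|\le w$ and $|\beta|\le w'$. Let $\M_{w,w'}$ be the set of Borel probability measures $\mu$ on $S$ with $\int g\,d\mu=\int g\,d\sigma$ for all $g\in V_{w,w'}$. Since $\M_{w,w'}=\M_{w',w}$, we always assume that $w\ge w'\ge0$ and $w\ge1$. We call $F\in S^{k,2}(S)$ \emph{admissible} if
\[
\int_S g|F|^p\,d\sigma=0\qquad\text{for all $g\in V_{w,w'}$ with }\int_Sg\,d\sigma=0 .
\]
For an atomic measure $\nu$ with atoms of masses $\nu_i$, put $\|\nu\|_\theta=\sum_i\nu_i^\theta$, and let
\[
\Theta(w,w')=\inf\{\|\nu\|_\theta:\ \nu\in\M_{w,w'}\text{ is atomic}\}.
\]
Yan's theorem \cite[Theorem 1.1]{Yan22}, \cite[Theorem 1.1]{Yan23} says that for each $(w,w')$ and each $A>1$ there is some finite $B$ such that
\begin{equation}\label{AB}
\Theta(w,w')\|F\|_p^2\le A\,\E(F)+B\|F\|_2^2\qquad\text{for all admissible }F.
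\end{equation}
Our main result finds the best $B$, up to a factor independent of $(w,w')$.

\begin{theorem}\label{main}
Let $n\ge1$ and $0<k<n+1$.
\begin{enumerate}
\item For every $\epsilon>0$ there is $C=C(n,k,\epsilon)$ such that, for all $(w,w')$ and all admissible $F$,
\begin{equation}\label{uniform}
\Theta(w,w')\|F\|_p^2\le(1+\epsilon)\E(F)+C\,(w+w'^2)^k\|F\|_2^2 .
\end{equation}
\item Conversely, if \eqref{AB} holds for some $(w,w')$, then $A\ge1$ and $A+B\ge c\,(w+w'^2)^k$, where $c=c(n,k,A)>0$.
\end{enumerate}
\end{theorem}

We turn to the leading constant. In \cite{Yan22} it is computed for two bidegrees: $\Theta(1,0)=2^{1-\theta}$ and $\Theta(1,1)=(n+2)^{1-\theta}$. Let $\pi:S\to\CP=\C P^n$ be the Hopf map. By an \emph{$m$-design} we mean any probability measure on $\CP$ that agrees with $\pi_*\sigma$ on the homogeneous polynomials of bidegree $(m,m)$. Let $\Theta_\CP(m)$ be the infimum of $\|\lambda\|_\theta$ over atomic $m$-designs $\lambda$.

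\begin{theorem}\label{growth}
There are $c_n,C_n>0$ such that for all $(w,w')$,
\begin{equation}\label{order}
c_n\big(w(w'+1)^{2n}\big)^{\frac k{n+1}}\le\Theta(w,w')\le C_n\big(w(w'+1)^{2n}\big)^{\frac k{n+1}}.
\end{equation}
Moreover, if $w'\to\infty$ and $w/w'\to\infty$, then
\begin{equation}\label{asym}
\Theta(w,w')=(1+o(1))\,w^{\frac k{n+1}}\,\Theta_\CP(w').
\end{equation}
\end{theorem}

The number of constraints is of order $w^{n+1}(w'+1)^n$, so \eqref{order} is not what a dimension count suggests. Together, the two theorems show a change of behavior at $w\approx w'^2$.

\begin{corollary}\label{cor}
Let $0<\epsilon<2^{k/(n+1)}-1$ and $t=w/(w'+1)^2$. The least $B'$ such that
\[
\|F\|_p^2\le\frac{1+\epsilon}{\Theta(w,w')}\,\E(F)+B'\|F\|_2^2
\]
for all admissible $F$ is comparable to $\max\{t^n,t^{-1}\}^{k/(n+1)}$, with constants depending only on $n,k,\epsilon$.
\end{corollary}

For infinitely many bidegrees we can evaluate $\Theta$. Put
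\[
M_m=\binom{n+\lfloor m/2\rfloor}{n}\binom{n+\lceil m/2\rceil}{n}.
\]
An $m$-design is \emph{tight} if it is the uniform measure on $M_m$ points; see \cite{Hoggar}.

\begin{theorem}\label{exact}
The identity
\begin{equation}\label{value}
\Theta(w,w')=\big((w+1)M_{w'}\big)^{\frac k{n+1}}
\end{equation}
holds in the following cases:
\begin{enumerate}
\item[(a)] $w'=0$ and $w\ge1$, where $M_0=1$;
\item[(b)] $w'=1$ and $w\ge3$, where $M_1=n+1$;
\item[(c)] $w\ge w_0(n,w')$, provided that $\CP$ carries a tight $w'$-design.
\end{enumerate}
For $w\ge w_0(n,w')$, the existence of a tight $w'$-design is also necessary for \eqref{value}. If $k=1$, then in the cases (a)--(c) every admissible $F$ satisfies
\begin{equation}\label{sharp}
\big((w+1)M_{w'}\big)^{\frac1{n+1}}\|F\|_p^2\le\E(F)+C(n,w')\,w\,\|F\|_2^2 .
\end{equation}
\end{theorem}

\begin{remark}
On $S^3$, case (c) applies with $w'=2,3,5$ and $M_{w'}=4,6,12$, by the tetrahedron, octahedron and icosahedron. A tight $2$-design is a system of $(n+1)^2$ equiangular lines in $\C^{n+1}$ \cite{RBSC}. Its existence for every $n$ is Zauner's conjecture. A solution has recently been announced (see \cite[Section 7.2]{FI}), but we do not use it.
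\end{remark}

\begin{remark}
Several recent papers study the constants for a fixed order of the moments. Wei and Yan \cite{WY} prove \eqref{AB} with $A=1$ and $B=\Theta-1$ when $k=1$ and $(w,w')=(1,0)$. Theorems \ref{main} and \ref{growth} show that this form of the inequality fails when $w/(w'+1)^2$ is very large or very small. On the round sphere, Frank, Jin, Wang and Xiong \cite{FJWX} decide when $\epsilon$ can be removed for first moments. Zhou and Zou \cite{ZZ} remove it for the Dirichlet energy and moments of order at most three. For each fixed order they also bound the lower-order coefficient by a power of $1/\epsilon$. The round analogue of \eqref{order} is due to Putterman \cite{Put}. Holomorphic moments and regular polygons, which underlie the elementary case (a) of \eqref{value}, occur in the work of Li and Sun \cite{LS} on the CR Beckner--Onofri inequality.
\end{remark}

\begin{remark}
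One cannot take $\epsilon=0$ in \eqref{uniform} in general; see Remark \ref{fails}. We do not track the dependence of $C$ on $\epsilon$, and we do not decide whether $\epsilon=0$ is allowed for $k=1$ and every bidegree.
\end{remark}

The proof of \eqref{uniform} has two parts. First, the energy controls a version $J_r$ of $\|\cdot\|_\theta$ at scale $r$, with an error $r^{-2k}\|F\|_2^2$. Second, $J_r$ is almost bounded below by $\Theta$ once $r^{-2}\gg w+w'^2$. The second part is the harder one, because polynomials in $V_{w,w'}$ oscillate at the scale $(w(w'+1))^{-1/2}$, which can be much smaller than $r$. In that range we slice the measure transversally to the Hopf fibers. We then build a projective design from many copies of one piece of one slice.

Section 2 collects background material and proves \eqref{order}. Section 3 reduces \eqref{uniform} to a statement about measures, which is proved in Section 4 together with \eqref{asym}. Section 5 shows that the coefficients are optimal, and Section 6 proves Theorem \ref{exact}.

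\section{Preliminaries}

Unless otherwise indicated, constants depend only on $n$ and $k$.

\subsection{The CR sphere}
The function $d(x,y)=|1-\ip xy|^{1/2}$ is a metric comparable to the Carnot--Carath\'eodory distance. Its balls satisfy $\sigma(B(x,r))\asymp r^Q$ for $r\le1$, and $r^{-Q}\sigma(B(x,r))$ is nonincreasing in $r$ \cite[Section 5.1]{Rudin}. An \emph{$r$-grid} is a finite Borel partition $\{G_j\}$ of $S$ with $B(z_j,r/4)\subset G_j\subset B(z_j,r/2)$. One obtains it from a maximal $r/2$-separated set $\{z_j\}$.

The spaces $\HH_{j,l}$ of spherical harmonics of bidegree $(j,l)$ are inequivalent irreducible $U(n+1)$-modules, and on $S$ we have $V_{w,w'}=\bigoplus_{j\le w,\,l\le w'}\HH_{j,l}$ \cite[Chapter 12]{Rudin}. The conformal sub-Laplacian is $\D=-\sum_iX_i^2+n^2/4$, where the $X_i$ are finitely many real, divergence-free horizontal vector fields. Let $T$ be the Reeb field. On $\HH_{j,l}$, the operators $\D$, $-iT$ and $P_k$ have the eigenvalues
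\begin{equation}\label{eig}
\begin{gathered}
a=(j+\tfrac n2)(l+\tfrac n2),\qquad b=j-l,\\
\gamma=c_{n,k}\,\frac{\Gamma(j+\frac{n+1+k}2)\,\Gamma(l+\frac{n+1+k}2)}{\Gamma(j+\frac{n+1-k}2)\,\Gamma(l+\frac{n+1-k}2)}\asymp a^k,
\end{gathered}
\end{equation}
respectively \cite{BFM}. We write $X^I$ for a product of $|I|$ of the fields $X_i$. Then $\|X^IF\|_2\le C_I\|\D^{|I|/2}F\|_2$ \cite{FS}. Horizontal vectors at $x$ are complex orthogonal to $x$, so
\begin{equation}\label{hor}
|X_i\ip{\cdot}{y}|\le C\,d(\cdot,y).
\end{equation}

Let $\kappa(x,y)\ge0$ be a continuous function of $\ip xy$ with $\int\kappa(x,y)\,d\sigma(x)=1$, and put $\kappa*\mu(x)=\int\kappa(x,y)\,d\mu(y)$. Such a kernel acts by a scalar on each $\HH_{j,l}$. Hence
\begin{equation}\label{conv}
\mu\in\M_{w,w'}\quad\Longrightarrow\quad(\kappa*\mu)\,\sigma\in\M_{w,w'}.
\end{equation}
For $0<r\le1$ we use the symmetric kernel
\[
\kappa_r(x,y)=c_rr^{-Q}\big|1+r^{-2}(1-\ip xy)\big|^{-Q/\theta}\asymp r^{-Q}\big(1+d(x,y)/r\big)^{-2Q/\theta},
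\]
where $c_r\asymp1$ normalizes the integral. It changes by a bounded factor when $x$ or $y$ moves by at most $r$. The triangle inequality and \eqref{hor} give
\begin{equation}\label{kappa}
\int\kappa_r(x,z)\kappa_r(z,y)\,d\sigma(z)\le C\kappa_r(x,y),\qquad|X^I\kappa_r|\le C_Ir^{-|I|}\kappa_r .
\end{equation}
Also $\int\kappa_r(x,y)^\theta d\sigma(x)\le Cr^{2k}$. So if $\mu$ is carried by sets $E_i$ of diameter at most $r$, then
\begin{equation}\label{theta}
\int(\kappa_r*\mu)^\theta\,d\sigma\le Cr^{2k}\sum_i\mu(E_i)^\theta .
\end{equation}

\begin{lemma}\label{holder}
There is $\alpha>0$ with the following property. Let $r_0=((w+n)(w'+n))^{-1/2}$ and $g\in V_{w,w'}+V_{w',w}$. If $d(x,x')\le tr_0$ with $t\le1$, then
\[
|g(x)-g(x')|\le Ct^\alpha\int\kappa_{r_0}(x,y)|g(y)|\,d\sigma(y).
\]
\end{lemma}
\begin{proof}
The heat kernel of $\mathcal L=\D-n^2/4$ satisfies Gaussian bounds, together with its horizontal derivatives \cite{JS}. Let $\psi$ be smooth, compactly supported and equal to $1$ on $[0,1]$. By \cite[Theorem 3.1]{KP}, the values of the kernel of $\psi(r_0\sqrt{\mathcal L})$ at $(x,y)$ and $(x',y)$ differ by at most $C_Lt^\alpha r_0^{-Q}(1+d(x,y)/r_0)^{-L}$, for every $L$. This operator fixes $g$.
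\end{proof}

\subsection{Projective designs}
Give $\CP$ the Fubini--Study distance $\varrho(\pi x,\pi y)=\arccos|\ip xy|\le2d(x,y)$, with balls $U(z,s)$. We write $\sigma$ also for $\pi_*\sigma$. An $m$-design is exact on $W_m=\bigoplus_{l\le m}\HH_{l,l}$, a space of dimension $\binom{n+m}n^2$. The eigenvalue of $-\Delta_\CP$ on $\HH_{l,l}$ is $4l(l+n)$.

By Carath\'eodory's theorem, a positive functional on $W_m$ is a positive combination of at most $\dim W_m$ point evaluations. In particular there is an $m$-design with at most $\dim W_m$ atoms. Applying the same fact to $\sigma-\nu$, and using H\"older's inequality, we get the following.

\begin{lemma}\label{complete}
Let $\nu$ be a positive atomic measure on $\CP$ with $\int g\,d\nu\le\int g\,d\sigma$ for all $0\le g\in W_m$. Then
\[
\Theta_\CP(m)\le\|\nu\|_\theta+(\dim W_m)^{1-\theta}(1-\nu(\CP))^\theta .
\]
\end{lemma}

We also need the semiclassical functional calculus \cite[Theorem 14.9]{Zworski}: for real $\psi\in C_c^\infty(\R)$, the operator $\psi(-\hbar^2\Delta_\CP)$ is a pseudodifferential operator of order $-\infty$ with principal symbol $\psi(|\xi|^2)$. Let $\Psi$ be the radial Schwartz function on $\R^{2n}$ with Fourier transform $\psi(|\xi|^2)$. Then the kernel $\Psi_\hbar$ of this operator, with respect to Riemannian volume, satisfies
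\begin{equation}\label{semi}
\hbar^{2n}\Psi_\hbar(z,z')=\Psi\big(\varrho(z,z')/\hbar\big)+o(1)\big(1+\varrho(z,z')/\hbar\big)^{-2n-1}
\end{equation}
uniformly as $\hbar\to0$.

\subsection{The order of $\Theta$}
We use two classical kernels. The harmonic extension of the Fej\'er kernel is
\[
K_N(\zeta)=1+2\re\sum_{j=1}^{N-1}\Big(1-\frac jN\Big)\zeta^j,\qquad|\zeta|\le1 .
\]
Harnack's inequality and the bound $|1-\zeta^j|\le j|1-\zeta|$ give
\begin{equation}\label{fejer}
K_N(\zeta)\ge\tfrac14(1-|\zeta|^2),\qquad|K_N(\zeta)-N|\le N^2|1-\zeta| .
\end{equation}
For an integer $D\ge1$, the Jackson kernel
\[
\varphi_D(\cos^2\varrho)=\Big(\frac{\sin D\varrho}{D\sin\varrho}\Big)^{Q},\qquad 0\le\varrho\le\frac\pi2,
\]
defines a polynomial $\varphi_D$ of degree $(n+1)(D-1)$. It lies between $0$ and $\min\{1,C(D\varrho)^{-Q}\}$, is at least $c$ for $D\varrho\le1$, and tends to $1$ as $D\varrho\to0$. Thus $\int\varphi_D(|x_1|^2)\,d\sigma\le CD^{-2n}$. Taking $D=1+\lfloor m/(n+1)\rfloor$ and covering, we see that every $m$-design $\lambda$ satisfies
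\begin{equation}\label{balls}
\lambda(U(z,s))\le C_ns^{2n}\qquad\text{for }s\ge1/(m+1).
\end{equation}
Together with Lemma \ref{complete} for $\nu=0$, this gives $\Theta_\CP(m)\asymp(m+1)^{2n(1-\theta)}$.

\begin{proof}[Proof of \eqref{order}]
A measure on $S$ that is invariant under the $(w+1)$-th roots of unity annihilates $\HH_{j,l}$ for $0<|j-l|\le w$. So it belongs to $\M_{w,w'}$ as soon as it projects to a $w'$-design. This is the usual lifting of designs; see \cite{Kup,Lind}. Placing a regular $(w+1)$-gon over each atom of a $w'$-design gives
\begin{equation}\label{lift}
\Theta(w,w')\le(w+1)^{1-\theta}\,\Theta_\CP(w'),
\end{equation}
and the upper bound follows.

For the lower bound we estimate single atoms, as in \cite{Put}. Let $N=w-\lfloor w'/2\rfloor+1$ and $D=1+\lfloor w'/Q\rfloor$. With $\zeta=\ip{\cdot}{x}$, the function $K_N(\zeta)\varphi_D(|\zeta|^2)$ is nonnegative and lies in $V_{w,w'}+V_{w',w}$. It equals $N$ at $x$ and has mean at most $CD^{-2n}$. So every atom of $\nu\in\M_{w,w'}$ has mass at most $C/(w(w'+1)^{2n})$. Now use $\|\nu\|_\theta\ge(\max_i\nu_i)^{\theta-1}$.
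\end{proof}

\section{Uniform improved CR Sobolev inequalities}

For a probability measure $\mu$ on $S$, define
\[
J_r(\mu)=\int_S\mu(B(x,r))^{\theta-1}\,d\mu(x).
\]
If $\mu$ is atomic, then $J_r(\mu)\le\|\mu\|_\theta$. The next lemma takes the place of concentration compactness.

\begin{lemma}\label{local}
For every $\epsilon>0$ there is $C_\epsilon$ such that, if $0<r\le1$ and $\|F\|_p=1$, then
\[
J_r(|F|^p\sigma)\le(1+\epsilon)\E(F)+C_\epsilon r^{-2k}\|F\|_2^2 .
\]
\end{lemma}
\begin{proof}
Fix $0\le\chi\in C_c^\infty([0,1/16))$ equal to $1$ near $0$. Put $\chi_y(x)=c\,\chi(r^{-4}|1-\ip xy|^2)$, where $c\asymp r^{-Q/2}$ is chosen so that $\int\chi_y(x)^2d\sigma(y)=1$. Then $\chi_y$ is supported in $B(y,r/2)$, and by \eqref{hor},
\begin{equation}\label{chi}
\int|X^I\chi_y(x)|^2d\sigma(y)\le C_Ir^{-2|I|},\qquad\int|T\chi_y(x)|^2d\sigma(y)\le Cr^{-4}.
\end{equation}
Let $\mu=|F|^p\sigma$ and $h(x)=\mu(B(x,r))$. On $B(y,r/2)$ we have $h\ge\mu(B(y,r/2))$. H\"older's inequality and \eqref{sob} therefore give
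\[
\int h^{\theta-1}\chi_y^2\,d\mu\le\Big(\int_{B(y,r/2)}h^{-1}d\mu\Big)^{1-\theta}\|\chi_yF\|_p^2\le\E(\chi_yF).
\]
Hence $J_r(\mu)\le\mathcal Q(F):=\int\E(\chi_yF)\,d\sigma(y)$. The form $\mathcal Q$ is $U(n+1)$-invariant, so the spaces $\HH_{j,l}$ are orthogonal for it. By density it suffices to show that $\mathcal Q(Y)\le(1+\epsilon)\gamma+C_\epsilon r^{-2k}$ for a unit vector $Y\in\HH_{j,l}$ with the eigenvalues $a,b,\gamma$ of \eqref{eig}.

Let $\Pi_{j',l'}$ be the projection onto $\HH_{j',l'}$. The numbers $\int\|\Pi_{j',l'}(\chi_yY)\|_2^2\,d\sigma(y)$ form a probability distribution on the pairs $(j',l')$. Let $a',b',\gamma'$ be the corresponding random eigenvalues, so that $\mathcal Q(Y)=\mathbb E\gamma'$. Apply $\D-a$, $-iT-b$ and $\D^{n+1}$ to $\chi_yY$. The Leibniz rule and \eqref{chi} give
\begin{gather*}
\mathbb E(a'-a)^2\le C(ar^{-2}+r^{-4}),\qquad\mathbb E(b'-b)^2\le Cr^{-4},\\
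\mathbb E\,a'^{\,Q}\le C(a+r^{-2})^Q .
\end{gather*}

The function $\phi(u)=u^k\,\Gamma(\frac1u+\frac{1+k}2)/\Gamma(\frac1u+\frac{1-k}2)$ is positive and continuous on $[0,2/n]$, with $\phi(0)=1$. Put $u_1=(j+n/2)^{-1}$ and $u_2=(l+n/2)^{-1}$. Then $u_1u_2=1/a$ and $|u_1-u_2|=|b|/a$, so
\[
\gamma=c_{n,k}\,a^k\phi(u_1)\phi(u_2)=c_{n,k}\,a^k\big(\phi(|b|/a)+o(1)\big)\qquad\text{as }a\to\infty .
\]
Suppose that $ar^2\to\infty$. Then $a'/a\to1$ and $(b'-b)/a\to0$ in probability, and so $\gamma'/\gamma\to1$ in probability. Since $2k<Q$, the ratio $\gamma'/\gamma$ has bounded second moment. Thus $\mathbb E\gamma'/\gamma\to1$. It follows that $\mathbb E\gamma'\le(1+\epsilon)\gamma$ whenever $ar^2$ exceeds a constant depending on $\epsilon$. In the remaining case, $\mathbb E\gamma'\le C(a+r^{-2})^k\le C_\epsilon r^{-2k}$.
\end{proof}

The constraints enter only through the following result, proved in Section 4.

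\begin{proposition}\label{discrete}
For every $\epsilon>0$ there is $\delta=\delta(n,k,\epsilon)\in(0,1)$ such that
\[
J_r(\mu)\ge(1-\epsilon)\Theta(w,w')
\]
for all $(w,w')$, all $\mu\in\M_{w,w'}$ and all $r\le\delta(w+w'^2)^{-1/2}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Normalize $\|F\|_p=1$, so that $|F|^p\sigma\in\M_{w,w'}$. Take $r=\delta(w+w'^2)^{-1/2}$. Lemma \ref{local} and Proposition \ref{discrete} give
\[
(1-\epsilon)\Theta(w,w')\le(1+\epsilon)\E(F)+C_\epsilon\delta^{-2k}(w+w'^2)^k\|F\|_2^2 .
\]
This is \eqref{uniform} after renaming $\epsilon$.
\end{proof}

\section{Discretization of measures}

\subsection{Scales below the wavelength}
We first pass from $J_r$ to a partition. The random partition used here is a standard device in metric geometry; compare \cite{CKR}.

\begin{lemma}\label{partition}
Let $0<r\le R\le1$ and let $\mu$ be a probability measure. There is a finite Borel partition $\{E_i\}$ of $S$ into sets of diameter at most $3R$ such that $\sum_i\mu(E_i)^\theta\le(1+Cr/R)J_r(\mu)$.
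\end{lemma}
\begin{proof}
Take an $r$-grid $\{G_j\}$. Call two cells neighbors if their centers are at distance less than $2r$. Each cell has at most $C$ neighbors, and their union $G_j^*$ contains $B(x,r)$ for every $x\in G_j$. Put $\Sigma=\sum_j\mu(G_j)^\theta$. H\"older's inequality, over the cells of positive mass, gives
\[
\Sigma\le\Big(\sum_j\mu(G_j)\mu(G_j^*)^{\theta-1}\Big)^\theta\Big(\sum_j\mu(G_j^*)^\theta\Big)^{1-\theta}\le J_r(\mu)^\theta(C\Sigma)^{1-\theta}.
\]
So $\Sigma\le CJ_r(\mu)$.

Let $y_1,y_2,\dots$ be independent points with law $\sigma$. Label $G_j$ by the least $i$ with $d(z_j,y_i)<R$, and let $E_i$ be the union of the cells with label $i$. Call a cell bad if one of its neighbors has a different label. If the first point $y_i$ in $B(z_j,R+2r)$ lies in $B(z_j,R-2r)$, then $G_j$ is not bad. By the monotonicity of $s^{-Q}\sigma(B(x,s))$, each cell is therefore bad with probability at most $Cr/R$.

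If $G_j\subset E_i$ is not bad and $x\in G_j$, then $\mu(E_i)\ge\mu(B(x,r))$. In any case $\mu(E_i)\ge\mu(G_j)$. Hence
\[
\sum_i\mu(E_i)^\theta=\sum_i\int_{E_i}\mu(E_i)^{\theta-1}d\mu\le J_r(\mu)+\sum_{G_j\text{ bad}}\mu(G_j)^\theta .
\]
The last sum has expectation at most $C\Sigma\,r/R$.
\end{proof}

Next we collapse each $E_i$ to a point and repair the moments. The repair combines a sampling inequality with the Hahn--Banach theorem, as in \cite{MNW}. We weight the sampling inequality by $\mu$ itself, which makes the cost of the repair independent of $\dim V_{w,w'}$.

\begin{lemma}\label{repair}
Let $\mu\in\M_{w,w'}$, let $r_0$ and $\alpha$ be as in Lemma \ref{holder}, and let $\{E_i\}$ be a finite Borel partition of $S$ into sets of diameter at most $tr_0$, where $t\le1$. Then some finitely supported $\tilde\nu\in\M_{w,w'}$ satisfies
\[
\|\tilde\nu\|_\theta\le(1+Ct^{\alpha\theta})\sum_i\mu(E_i)^\theta .
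\]
\end{lemma}
\begin{proof}
Let $V$ be the space of real functions in $V_{w,w'}+V_{w',w}$. Put $\rho=\kappa_{r_0}*\mu$ and $\nu=\sum_i\mu(E_i)\delta_{x_i}$, where $x_i\in E_i$. By Lemma \ref{holder}, every $g\in V$ satisfies
\[
\Big|\int g\,d\nu-\int g\,d\sigma\Big|=\Big|\int g\,d\nu-\int g\,d\mu\Big|\le C_1t^\alpha\int|g|\rho\,d\sigma .
\]
Let $\{G_j\}$ be a $t_0r_0$-grid, and put $\tau=\sum_j\big(\int_{G_j}\rho\,d\sigma\big)\delta_{z_j}$. By Lemma \ref{holder} and \eqref{kappa}, we can fix $t_0=t_0(n,k)$ so that
\[
\sum_j\int_{G_j}|g-g(z_j)|\rho\,d\sigma\le Ct_0^\alpha\int|g|\rho\,d\sigma\le\frac13\int|g|\rho\,d\sigma .
\]
By \eqref{conv}, $\int g\rho\,d\sigma=\int g\,d\sigma$. We conclude that
\[
\int|g|\rho\,d\sigma\le\frac32\int|g|\,d\tau,\qquad\Big|\int g\,d\tau-\int g\,d\sigma\Big|\le\frac12\int|g|\,d\tau .
\]
With $\eta=3C_1t^\alpha$, it follows that
\[
\Big|(1+\eta)\int g\,d\sigma-\int g\,d\nu-\eta\int g\,d\tau\Big|\le\eta\int|g|\,d\tau\qquad(g\in V).
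\]
By the Hahn--Banach theorem, the functional on the left equals $\eta\int g\phi\,d\tau$ for some real $\phi$ with $|\phi|\le1$. Thus
\[
\tilde\nu=\frac{\nu+\eta(1+\phi)\tau}{1+\eta}\in\M_{w,w'},\qquad\|\tilde\nu\|_\theta\le\|\nu\|_\theta+(2\eta)^\theta\|\tau\|_\theta .
\]
Finally, $\rho$ varies by a bounded factor on each $G_j$, and $\sigma(G_j)^{\theta-1}\asymp r_0^{-2k}$. So \eqref{theta} gives $\|\tau\|_\theta\le Cr_0^{-2k}\int\rho^\theta d\sigma\le C\|\nu\|_\theta$.
\end{proof}

\subsection{Slicing across the Hopf fibers}
The preceding lemmas require $r\ll r_0$. The remaining range is covered by the following result.

\begin{lemma}\label{slice}
Consider a sequence of data $(w,m,r,\mu)$ with $\mu\in\M_{w,m}$, such that $m\to\infty$, $w/m\to\infty$ and $r^2(w+m^2)\to0$. Then
\[
\liminf\frac{J_r(\mu)}{w^{1-\theta}\,\Theta_\CP(m)}\ge1 .
\]
\end{lemma}
\begin{proof}
Put $v=\vol(\CP)\,m^{2n}$, and recall that $\Theta_\CP(m)\asymp v^{1-\theta}$. After passing to a subsequence, we may assume that $(vw)^{\theta-1}J_r(\mu)\to\ell<\infty$. We must show that
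\begin{equation}\label{goal}
\limsup v^{\theta-1}\Theta_\CP(m)\le\ell .
\end{equation}

Let $N=w-m+1$. For $a$ in the closed unit ball of $\C^{n+1}$, define the slice
\[
\lambda_a=\pi_*\big(K_N(\ip{\cdot}{a})\,\mu\big).
\]
If $g\in W_m$, then $gK_N(\ip{\cdot}{a})$ lies in $V_{w,m}+V_{m,w}$ and has the same mean as $g$. Hence every $\lambda_a$ is an $m$-design.

Fix $R\ge1$ and $0<\beta\le1$. For an integer $H\ge1$ and $x\in S$, put $f_x=\varphi_{Hm}(|\ip{\cdot}{x}|^2)$. This is a function on $\CP$ that depends only on $\pi x$. Write $\lambda(f)=\int f\,d\lambda$. By \eqref{balls}, every $m$-design $\lambda$ satisfies
\begin{equation}\label{bump}
v\lambda(f_x)\le C,\qquad v\lambda(f_x)\le v\lambda(U(\pi x,\beta/m))+C(H\beta)^{-Q}.
\end{equation}
Fix $H$ so large that the last term is at most $\beta$, and put $h(x)=v\lambda_x(f_x)$.

On $B(x,r)$ we have $f_x\ge1-o(1)$ because $mr\to0$. By \eqref{fejer}, we also have $K_N(\ip{\cdot}{x})\ge(1-o(1))w$ there, because $wr^2\to0$. So $h(x)\ge(1-o(1))\,vw\,\mu(B(x,r))$, and
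\begin{equation}\label{hbound}
\int(h+\beta)^{\theta-1}d\mu\le\ell+o(1).
\end{equation}

\emph{Step 1: the slices vary slowly.} We claim that, uniformly in $x\in S$ and complex $|\tau|\le1$,
\begin{equation}\label{slow}
|v\lambda_{\tau x}(f_x)-h(x)|\le C_Hm|1-\tau|+o(1).
\end{equation}
Put $\zeta=\ip{\cdot}{x}$, $s=|\zeta|^2$, $\varphi=\varphi_{Hm}$ and $c_j=\int\zeta^j\varphi(s)\,d\mu$. Then
\[
\lambda_{\tau x}(f_x)=c_0+2\re\sum_{j=1}^{N-1}\Big(1-\frac jN\Big)c_j\bar\tau^j .
\]
For $1\le j\le N-1$, the constraints allow us to subtract from $\varphi$ its Taylor polynomial of degree $m$ at $s=1$ without changing $c_j$. Let $l=m+1$ and $D=\deg\varphi\le(n+1)Hm$. V.~Markov's inequality gives $|\varphi^{(l)}|\le(2D^2)^l/l!$ on $[0,1]$. Moreover
\[
s^{j/2}\frac{(1-s)^l}{l!}\le e^{-j(1-s)/2}\frac{(1-s)^l}{l!}\le\Big(\frac2j\Big)^l .
\]
Therefore, for an integer $H'\ge8e(n+1)^2H^2$,
\[
|c_j|\le\frac1{l!}\Big(\frac{4D^2}j\Big)^l\le\Big(\frac{H'm}{2j}\Big)^{m+1},\qquad v\sum_{H'm<j<N}|c_j|\le vH'2^{-m}=o(1).
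\]
So $\tau\mapsto v\lambda_{\tau x}(f_x)$ is within $o(1)$ of a harmonic polynomial of degree at most $H'm$. By \eqref{bump}, this polynomial is bounded by a constant on the unit disc. The Bernstein--Szeg\H{o} inequality bounds its gradient by $CH'm$, and \eqref{slow} follows.

\emph{Step 2: choice of a slice.} Let $b=1-m^{-3/2}$. Suppose that $\varrho=\varrho(\pi x,\pi y)<R/m$, and write $\ip xy=e^{it}\cos\varrho$ with $|t|\le\pi$. The points $a=by$ and $a'=be^{-it}x$ satisfy
\[
\frac{(1-|a|^2)(1-|a'|^2)}{|1-\ip a{a'}|^2}=\Big(\frac{1-b^2}{1-b^2\cos\varrho}\Big)^2\to1 .
\]
Thus their Bergman distance tends to zero. The function $a\mapsto K_N(\ip za)$ is positive and pluriharmonic in the ball. By Harnack's inequality, $\lambda_a$ and $\lambda_{a'}$ agree up to a factor $1+o(1)$. Now \eqref{bump} and \eqref{slow} give
\begin{equation}\label{close}
|v\lambda_{by}(f_x)-h(x)|\le C_H\min\{1,m|t|\}+o(1).
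\end{equation}

Let $\sigma_R$ be the $\sigma$-measure of a ball of radius $R/m$ in $\CP$. Consider the measure
\[
\sigma_R^{-1}\,\mathbf 1_{\{\varrho<R/m\}}\,K_N(b\ip xy)\,d\mu(x)\,d\sigma(y)
\]
on $S\times S$. Since $K_N$ has mean $1$ on circles about the origin, its first marginal is $\mu$. Given $x$ and $\pi y$, the law of $t$ is the convolution of the Fej\'er kernel with the Poisson kernel of radius $b\cos\varrho$. So for each fixed $\eta>0$, the event $|t|>\eta/m$ has probability at most
\[
\frac{Cm}\eta\Big(\frac1N+1-b\cos\frac Rm\Big)\to0 .
\]
It follows from \eqref{hbound} and \eqref{close} that
\[
\int_S\frac1{\sigma_R}\int_{U(\pi y,R/m)}\big(v\lambda_{by}(f_z)+\beta\big)^{\theta-1}d\lambda_{by}(z)\,d\sigma(y)\le\ell+o(1).
\]
Choose $y$ for which the inner expression is at most its average, and put $\lambda=\lambda_{by}$. By \eqref{bump},
\begin{equation}\label{good}
\frac1{\sigma_R}\int_{U(\pi y,R/m)}\big(v\lambda(U(z,\beta/m))+2\beta\big)^{\theta-1}d\lambda(z)\le\ell+o(1).
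\end{equation}
The integrand increases as $\beta$ decreases. Letting $\beta\to0$ slowly along the sequence, we obtain a single sequence of points $y$ and $m$-designs $\lambda$ for which \eqref{good} holds for every fixed $\beta$.

\emph{Step 3: blow-up.} Fix $0<\eta<1/4$ and a real $\psi\in C_c^\infty((-\infty,4))$ equal to $1$ on $[0,4(1-\eta)]$. Let $\Psi$ and $\Psi_\hbar$ be as in \eqref{semi}. Pull $v\lambda$ back to $\R^{2n}$ by the normal coordinates $\xi\mapsto\exp_{\pi y}(\xi/m)$. By \eqref{balls}, a subsequence converges vaguely to a measure $\Lambda$ that gives mass at most $C_n$ to every unit ball. Since $\Psi_{1/m}(z,\cdot)\in W_m$, we have $\int m^{-2n}\Psi_{1/m}(z,\cdot)\,v\,d\lambda=1$. By \eqref{semi} and \eqref{balls}, this passes to the limit:
\begin{equation}\label{gap}
\Psi*\Lambda=1=\int\Psi\,d\xi .
\end{equation}

Let $\mathsf B_s(\xi)$ denote open Euclidean balls, and $\mathsf B_R=\mathsf B_R(0)$. Note that $v\sigma_R\to|\mathsf B_R|$. Choose a continuous function between the indicators of $\mathsf B_{2\beta}(0)$ and $\mathsf B_{3\beta}(0)$. Its convolutions with the rescaled measures converge locally uniformly. So \eqref{good} yields
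\[
\int_{\mathsf B_R}\big(\Lambda(\mathsf B_{3\beta}(\xi))+2\beta\big)^{\theta-1}d\Lambda(\xi)\le\ell\,|\mathsf B_R| .
\]
Let $\beta\to0$. Monotone convergence shows that $\Lambda$ is atomic in $\mathsf B_R$, and that
\begin{equation}\label{cost}
\big\|\Lambda|_{\mathsf B_R}\big\|_\theta\le\ell\,|\mathsf B_R| .
\end{equation}

\emph{Step 4: construction of a design.} Let $\mathsf C=(-L/2,L/2)^{2n}$, where $L$ will be chosen in terms of $n$, $\eta$ and $\psi$ only. Take $R$ large in terms of $L$, $\eta$ and $\ell$. Averaging \eqref{cost} over the translates of $\mathsf C$ inside $\mathsf B_R$, and translating $\Lambda$, we may assume that
\[
\big\|\Lambda|_{\mathsf C}\big\|_\theta\le(\ell+\eta)L^{2n}.
\]
Put $\phi(\xi)=\min\{1,L^{-1/2}\operatorname{dist}(\xi,\R^{2n}\setminus\mathsf C)\}$ and $\Lambda'=\Lambda-d\xi$. By \eqref{gap},
\begin{equation}\label{comm}
|\Psi*(\phi\Lambda')(\xi)|=\Big|\int\Psi(\xi-\xi')\big(\phi(\xi')-\phi(\xi)\big)\,d\Lambda'(\xi')\Big|\le C_\psi L^{-1/2}.
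\end{equation}

Now keep $\Lambda$ fixed, let $m\to\infty$, and put $\hbar=(1-\eta)/m$. For large $m$, the kernel $\Psi_\hbar$ reproduces $W_m$. We can choose normal coordinates $\Phi_i(\xi)=\exp_{z_i}(\hbar\xi)$ such that the sets $\Phi_i(\mathsf C)$ are disjoint and cover all but $o(1)$ of the volume of $\CP$. To do so, exhaust $\CP$ up to small volume by finitely many disjoint charts in which the metric is nearly Euclidean, and use in each a cubic lattice of mesh slightly larger than $L\hbar$. The number of cubes is $(1+o(1))\vol(\CP)(L\hbar)^{-2n}$. Define
\[
\nu=\frac{\hbar^{2n}}{\vol(\CP)}\sum_i(\Phi_i)_*(\phi\Lambda),\qquad\nu_0=\frac{\hbar^{2n}}{\vol(\CP)}\sum_i(\Phi_i)_*(\phi\,d\xi).
\]
For $z\in\CP$,
\[
\vol(\CP)\int\Psi_\hbar(z,\cdot)\,d(\nu-\nu_0)=\sum_i\int\hbar^{2n}\Psi_\hbar(z,\Phi_i(\xi))\,\phi(\xi)\,d\Lambda'(\xi).
\]
At most $C_n$ cubes lie within distance $L\hbar$ of $z$. By \eqref{semi} and \eqref{comm}, each of them contributes at most $C_\psi L^{-1/2}+o(1)$ in absolute value. For $j\ge0$, at most $C_n2^{2nj}$ cubes have distance between $2^jL\hbar$ and $2^{j+1}L\hbar$ from $z$, and each contributes at most $C_\psi L^{2n}(2^jL)^{-2n-1}$. So the whole sum is at most $C_\psi L^{-1/2}+o(1)$, uniformly in $z$.

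We may therefore choose $L$ so that, for large $m$,
\[
\Big|\int g\,d(\nu-\nu_0)\Big|\le\eta\int|g|\,d\sigma\quad(g\in W_m),
\]
and also $\nu_0\le(1+\eta)\sigma$ and $\nu_0(\CP)\ge1-\eta$. Then $\nu/(1+2\eta)$ satisfies the hypothesis of Lemma \ref{complete} and has mass at least $1-4\eta$. Moreover,
\[
\|\nu\|_\theta\le(1+o(1))(\ell+\eta)\big(\vol(\CP)\hbar^{-2n}\big)^{1-\theta}.
\]
Hence $\limsup v^{\theta-1}\Theta_\CP(m)\le(1-\eta)^{-2n}(\ell+\eta)+C\eta^\theta$. Letting $\eta\to0$ proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{discrete}]
Suppose that the proposition fails for some $\epsilon$. Then there is a sequence $(w,w',r,\mu)$ with $r^2(w+w'^2)\to0$ and $J_r(\mu)<(1-\epsilon)\Theta(w,w')$. Along a subsequence, one of the following two cases occurs.

If $w'$ is bounded or $w/w'$ is bounded, then $r/r_0\to0$. Lemma \ref{partition} with $R=\sqrt{rr_0}$, followed by Lemma \ref{repair}, gives $\Theta(w,w')\le(1+o(1))J_r(\mu)$. If $w'\to\infty$ and $w/w'\to\infty$, the same bound follows from Lemma \ref{slice} and \eqref{lift}. In both cases we have a contradiction.
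\end{proof}

\begin{proof}[Proof of \eqref{asym}]
The upper bound is \eqref{lift}. For the lower bound, apply Lemma \ref{slice} with $r=w^{-2}$ to atomic measures $\mu\in\M_{w,w'}$ with $\|\mu\|_\theta=(1+o(1))\Theta(w,w')$, and use $J_r(\mu)\le\|\mu\|_\theta$.
\end{proof}

\section{Optimality of the coefficients}

For $-1<t<1$ and $x=(x_1,x')\in S$, let
\[
\Phi_t(x)=\Big(\frac{x_1-t}{1-tx_1},\frac{\sqrt{1-t^2}\,x'}{1-tx_1}\Big),\qquad U_t(x)=\Big(\frac{1-t^2}{|1-tx_1|^2}\Big)^{\frac{n+1}p}.
\]
The CR automorphism $\Phi_t$ has Jacobian $U_t^p$, and
\begin{equation}\label{cov}
P_k(U_t\,u\circ\Phi_t)=U_t^{p-1}\,(P_ku)\circ\Phi_t ;
\end{equation}
see \cite{BFM}. In particular, $u\mapsto U_t\,u\circ\Phi_t$ preserves $\E$ and the $L^p$ norm.

\begin{proof}[Proof of Theorem \ref{main}(2)]
To see that $A\ge1$, we place bubbles at the atoms of a nearly optimal measure, as in \cite{HW,ZZ}. Fix $\eta>0$ and write $\Theta=\Theta(w,w')$. By Lemma \ref{repair}, there is a finitely supported $\nu=\sum_i\nu_i\delta_{y_i}\in\M_{w,w'}$ with $\|\nu\|_\theta\le\Theta+\eta$.

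A cutoff function of height $1$ at scale $r$ has energy $O(r^{Q-2k})$, by \eqref{hor} and interpolation. Subtracting it from $1$ and normalizing, we find a smooth function $u$ of $x_1$ that vanishes near $-e_1$, with $\|u\|_p=1$ and $\E(u)\le1+\eta$. Put $u_t=U_t\,u\circ\Phi_t$, which is again a function of $x_1$. As $t\to1$, its support shrinks to $e_1$, so $\|u_t\|_2\to0$. By \eqref{cov}, $P_ku_t\to0$ locally uniformly away from $e_1$.

Let $F=\sum_i\nu_i^{1/p}u_t(\ip{\cdot}{y_i})$. For $t$ near $1$ the summands have disjoint supports. Then $\|F\|_p=1$, and $F$ is admissible by \eqref{conv}. As $t\to1$, we have $\|F\|_2\to0$ and $\E(F)\to\|\nu\|_\theta\,\E(u)$. Thus \eqref{AB} gives $\Theta\le A(\Theta+\eta)(1+\eta)$, and so $A\ge1$.

To bound $B$, let $H\ge1$ and $r=H(w+w'^2)^{-1/2}$, and assume for now that $r\le1$. We claim that some $\mu\in\M_{w,w'}$ is carried by at most $CH^{-2}w(w'+1)^{2n}$ sets of diameter at most $r$.

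If $w\ge w'^2$, take a $w'$-design with at most $C(w'+1)^{2n}$ atoms, and spread each atom uniformly over its Hopf fiber. Each fiber is a union of at most $Cr^{-2}\le2CwH^{-2}$ arcs of diameter at most $r$.

If $w<w'^2$, partition $\CP$ into at most $Cr^{-2n}\le C'w'^{2n}H^{-2}$ sets, each contained in a ball $U(\pi y,r/2)$. Lift each set to $S$ by the condition $\ip xy>0$. The lift has diameter at most $r$. Lift the measure $\sigma$ on $\CP$ accordingly, and average over the $(w+1)$-th roots of unity.

In both cases $\mu\in\M_{w,w'}$, by the lifting argument for \eqref{lift}. This proves the claim.

Now $F=(\kappa_r*\mu)^{1/p}$ is admissible by \eqref{conv}, and $\|F\|_p=1$. By \eqref{theta}, H\"older's inequality and \eqref{order},
\[
\|F\|_2^2\le Cr^{2k}\big(H^{-2}w(w'+1)^{2n}\big)^{1-\theta}\le Cr^{2k}H^{-2(1-\theta)}\,\Theta .
\]
By \eqref{kappa}, $|X^IF|\le C_Ir^{-|I|}F$. Hence $\|\D^{n+1}F\|_2\le Cr^{-Q}\|F\|_2$, and interpolation gives $\E(F)\le Cr^{-2k}\|F\|_2^2$. So \eqref{AB} implies
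\[
1\le C\big(A+\max\{B,0\}\,r^{2k}\big)H^{-2(1-\theta)}.
\]
Fix $H=H(n,k,A)$ with $CAH^{-2(1-\theta)}\le1/2$. Then $B\ge c\,(w+w'^2)^k$.

If instead $r>1$ for this $H$, then $w+w'^2<H^2$. In that case $F=1$ gives $A+B\ge\Theta\ge1\ge H^{-2k}(w+w'^2)^k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $B=\Theta B'$, where $\Theta=\Theta(w,w')\ge\Theta(1,0)=2^{1-\theta}$. Taking $F=1$ gives $B\ge2^{1-\theta}-1-\epsilon>0$. With Theorem \ref{main}, this shows that $B\asymp(w+(w'+1)^2)^k$. Now divide by \eqref{order}.
\end{proof}

\begin{remark}\label{fails}
If $2<k<n-1$ and $(w,w')=(1,0)$, then \eqref{AB} fails for $A=1$ and every $B$. Indeed, $\|U_t\|_p=1$, $P_kU_t=U_t^{p-1}$ and $\int xU_t^p\,d\sigma=te_1$. Take $F=U_{1-t}+\beta U_{-1+2t}$ with $t\downarrow0$ and $\beta$ near $1$. The interactions $\int U^{p-1}U'\,d\sigma$ between the two bubbles are $O(t^{n+1-k})=o(t^2)$. So $F$ is admissible for some $\beta$ with $\beta^p=1+t+O(t^2)$. By strict concavity,
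\[
2^{1-\theta}\|F\|_p^2-\E(F)=2^{1-\theta}(1+\beta^p)^\theta-(1+\beta^{p\theta})+o(t^2)\ge ct^2 .
\]
On the other hand, $\|F\|_2^2=O\big(t^{\min\{k,n+1-k\}}\log(1/t)\big)=o(t^2)$.
\end{remark}

\section{Exact values and sharp inequalities}

The lower bounds for $\Theta$ come from the linear programming method for designs \cite{DGS,Yudin}; see \cite{RS} for its complex version. In this section $N=w+1$, $m=w'$ and $s=|\zeta|^2$, and constants may also depend on $m$.

\begin{lemma}\label{cert}
Suppose that $m=0$, or that $m=1$ and $w\ge3$, or that $w\ge w_0(n,m)$. Then there is a polynomial $\omega(\zeta)$ in $\zeta,\bar\zeta$, nonnegative on the closed unit disc, such that
\begin{gather}
\iint\omega(\ip xy)\,d\mu(x)\,d\mu(y)\le\frac1{NM_m}\qquad(\mu\in\M_{w,m}),\label{energy}\\
|1-\omega(\zeta)|\le C\big(w\re(1-\zeta)+w^2|1-\zeta|^2\big)\qquad(|\zeta|\le1).\label{flat}
\end{gather}
\end{lemma}
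\begin{proof}
In each case $\omega(1)=1$, and $\omega$ is a real combination of functions $\re(\zeta^j\bar\zeta^l)$ with $j+l\le Cw$, whose coefficients have absolute sum at most $C$. So \eqref{flat} will follow from Taylor's formula on the segment from $1$ to $\zeta$. In the first two cases $\omega(\ip{\cdot}{y})\in V_{w,m}+V_{m,w}$, and \eqref{energy} only requires the mean of $\omega$.

For $m=0$, take $\omega=K_N/N$.

For $m=1$ and $w=3$, take $\omega=(1+\re\zeta)(\re\zeta)^2/2$, as in \cite{Put}. Its mean is $1/(4(n+1))$. For $m=1$ and $w\ge4$, define
\[
N\omega=sK_N(\zeta)+\frac2N(1-s)\re\zeta^w .
\]
The term $s\re\zeta^w$ cancels, so the bidegrees are as required, and the mean of $N\omega$ is $1/(n+1)$. To check positivity, let $S_i=1+\zeta+\dots+\zeta^{i-1}$. Induction on $N$, using $S_{N+1}=1+\zeta S_N$, gives
\[
NK_N=|S_N|^2+(1-s)\sum_{i=1}^{N-1}|S_i|^2 .
\]
With $u=2\re\zeta$, direct expansion gives
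\[
\sum_{i=1}^4|S_i|^2=2s+(1-s)(2-s)+|1+\zeta|^2\big(1+u+u^2+(1-s)^2\big)\ge2s .
\]
Therefore $N^2\omega\ge2(1-s)(s^2-|\zeta|^w)\ge0$.

For general $m$, let $P_l^{(\alpha,\beta)}$ denote the Jacobi polynomials, write $m=2i+e$ with $e\in\{0,1\}$, and put
\[
q(s)=s^e\Big(\frac{P_i^{(n,e)}(2s-1)}{P_i^{(n,e)}(1)}\Big)^2 .
\]
The law of $|x_1|^2$ under $\sigma$ is $n(1-s)^{n-1}ds$. The classical formulas
\[
n\int_0^1s^e(1-s)^{n-1}P_i^{(n,e)}(2s-1)^2\,ds=\frac{(n+i)!\,(i+e)!}{i!\,(n+i+e)!},\quad P_i^{(n,e)}(1)=\binom{n+i}n
\]
show that $q(|x_1|^2)$ has mean $1/M_m$. All $m$ zeros of $q$ lie in $[0,1)$, so $q^{(l)}(1)>0$ for $0\le l\le m$. Fix $H$ so large that $\tilde q(s)=q(s)(1+H(1-s))$ satisfies
\[
\tilde q^{(l)}(1)=q^{(l)}(1)-Hl\,q^{(l-1)}(1)<0\qquad(1\le l\le m+1).
\]
Define
\begin{equation}\label{omega}
N\omega=q(s)\Big[K_N(\zeta)+2H(1-s)\re\sum_{j=w-m+1}^w\Big(1-\frac jN\Big)\zeta^j\Big].
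\end{equation}
By \eqref{fejer}, the bracket is at least $(1-s)\big(\frac14-Hm(m+1)/N\big)$. For large $w$, it is therefore positive in the open disc.

The function $N\omega-q(s)$ is a positive combination of the real parts of $\zeta^jq(s)$ for $1\le j\le w-m$ and of $\zeta^j\tilde q(s)$ for $w-m<j\le w$. Terms of the first kind integrate to zero. For those of the second kind, expand
\[
\zeta^j\tilde q(s)=\sum_{l=0}^{m+1}c_l\,\zeta^jP_l^{(n-1,j)}(2s-1).
\]
With $\zeta=\ip xy$, the function $\zeta^jP_l^{(n-1,j)}(2s-1)$ is a positive multiple of the reproducing kernel of $\HH_{j+l,l}$; see \cite{BFM}. Its integral against $\mu\times\mu$ is thus nonnegative, and it is zero for $l=0$. By Rodrigues' formula, $c_l$ is a positive multiple of
\[
\int_0^1\tilde q^{(l)}(s)\,s^{j+l}(1-s)^{n-1+l}\,ds .
\]
The weight concentrates at $s=1$ as $j\to\infty$. So $c_l<0$ for $1\le l\le m+1$ once $w$ is large, and \eqref{energy} follows.
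\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $\omega$ be as in Lemma \ref{cert}, and let $\nu=\sum_i\nu_i\delta_{x_i}\in\M_{w,m}$ with distinct $x_i$. Dropping the off-diagonal terms in \eqref{energy} gives $\sum_i\nu_i^2\le1/(NM_m)$. By Jensen's inequality,
\[
\|\nu\|_\theta=\sum_i\nu_i\,\nu_i^{\theta-1}\ge\Big(\sum_i\nu_i^2\Big)^{\theta-1}\ge(NM_m)^{1-\theta}.
\]
If a tight $m$-design exists, then \eqref{lift} gives the reverse bound for $\Theta(w,m)$. A point is a tight $0$-design, and an orthonormal basis gives a tight $1$-design. This proves \eqref{value} in the cases (a)--(c).

Conversely, suppose that \eqref{value} holds and $w\ge w_0$. The infimum defining $\Theta$ is attained. Indeed, along a minimizing sequence the masses, in decreasing order, satisfy the summable bound $\nu_i\le(C/i)^{1/\theta}$, so a diagonal limit of the masses and points gives a minimizer. For a minimizer and the polynomial \eqref{omega}, the dropped terms must vanish. Hence $q(|\ip{x_i}{x_j}|^2)=0$ whenever $\pi x_i\ne\pi x_j$. Integrating $q(|\ip{\cdot}{x_i}|^2)$ against the $m$-design $\pi_*\nu$ shows that each of its atoms has mass $1/M_m$. So $\pi_*\nu$ is tight.

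It remains to prove \eqref{sharp}. As in \cite{FJWX}, we control a local second moment by the Sobolev deficit. Let $k=1$, so that $\E(F)=\|F\|_2^2+4n^{-2}\sum_i\|X_iF\|_2^2$. For real functions $\chi_\alpha$ with $\sum_\alpha\chi_\alpha^2=1$, we have the localization formula
\begin{equation}\label{IMS}
\sum_\alpha\E(\chi_\alpha F)=\E(F)+\frac4{n^2}\int\sum_{\alpha,i}|X_i\chi_\alpha|^2|F|^2\,d\sigma .
\end{equation}
The same holds with an integral over $\alpha$. Let $F$ be admissible with $\|F\|_p=1$. Put $\mu=|F|^p\sigma$ and $h(x)=\int\omega(\ip zx)\,d\mu(z)$. By \eqref{energy} and Jensen's inequality,
\begin{equation}\label{jensen}
(NM_m)^{1-\theta}\le\int h^{\theta-1}d\mu .
\end{equation}
Let $r^2=\delta/w$, with $\delta\le1/4$ to be chosen, and let $\chi_y$ be as in the proof of Lemma \ref{local}. We shall show that $u=\chi_yF$ satisfies
\begin{equation}\label{onepiece}
\int h^{\theta-1}\chi_y^2\,d\mu\le\E(u)+Cr^{-2}\|u\|_2^2 .
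\end{equation}
Integrating in $y$, and using \eqref{chi}, \eqref{IMS} and \eqref{jensen}, then gives \eqref{sharp}.

We may assume that $y=e_1$ and $u\ne0$. On $\Omega=B(e_1,r)$, define
\[
f(x)=(x'/r,\ \im x_1/r^2)\in\R^{2n+1}.
\]
Then $|f|\le2$ and $|X_if|\le C/r$ on $\Omega$. Let $x,z\in\Omega$ and $\Delta=|f(x)-f(z)|$. We have $|x'-z'|\le r\Delta$. Since $\re x_1=(1-|x'|^2-(\im x_1)^2)^{1/2}\ge3/4$, we also have $|x_1-z_1|\le Cr^2\Delta$. So $\zeta=\ip zx$ satisfies
\[
2\re(1-\zeta)=|x-z|^2\le Cr^2\Delta^2,\qquad|1-\zeta|=|\ip{x-z}x|\le Cr^2\Delta .
\]
By \eqref{flat}, $\omega(\zeta)\ge1-\eta\Delta^2$, where $\eta=C\delta$. We assume that $\eta\le1/256$.

Let $\mu_u=|u|^p\sigma/\|u\|_p^p$. Put $g=|f-\int f\,d\mu_u|^2\le16$ and $\mathsf V=\int g\,d\mu_u$, and let $\bar g$ be the $\mu$-average of $g$ over $\Omega$. Since $\omega\ge0$ and $\Delta^2\le2g(x)+2g(z)$, we have $h\ge\mu(\Omega)(1-2\eta(g+\bar g))$ on $\Omega$. Hence
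\[
\int_\Omega\frac{1-8\eta g}h\,d\mu\le\frac1{\mu(\Omega)}\int_\Omega\big(1-8\eta g+4\eta(g+\bar g)\big)\,d\mu=1 .
\]
H\"older's inequality now gives
\begin{equation}\label{loss}
\int h^{\theta-1}\chi_y^2\,d\mu\le\Big(\int_\Omega(1-8\eta g)^{-\frac{1-\theta}\theta}|u|^p\,d\sigma\Big)^\theta\le(1+C\eta\mathsf V)\|u\|_p^2 .
\end{equation}

On the other hand, let $f_j$ be a component of $f$ whose variance under $\mu_u$ is at least $\mathsf V/(2n+1)$. Put $\chi_\pm=(\frac12\pm\frac18f_j)^{1/2}$ on $\Omega$. The function $t^{p/2}$ is uniformly convex on $[1/4,3/4]$, so
\[
\sum_\pm\|\chi_\pm u\|_p^2=\|u\|_p^2\sum_\pm\|\chi_\pm^2\|_{L^{p/2}(\mu_u)}\ge(1+c\mathsf V)\|u\|_p^2 .
\]
By \eqref{sob} and \eqref{IMS}, the left side is at most $\E(u)+Cr^{-2}\|u\|_2^2$. Choose $\delta=\delta(n,m)$ so that $C\eta\le c$ in \eqref{loss}. This proves \eqref{onepiece}.
\end{proof}

\end{document}
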